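# Extreme Superposition: High-Order Fundamental Rogue Waves in the Whole Space-Time Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilman and Miller determined the large-order behavior of fundamental rogue waves on compact subsets of three open regions of the rescaled space-time plane. We extend this to the whole plane. Their three formulas hold, with explicit errors, out to infinity, in to the near field, and up to thin layers around the boundary curves. In the layers the solution is given by Painlevé-II functions, and at the cusp by a solution of a third-order equation. No regime is left between these descriptions. Except for the formula in the exterior region, all results hold for the continuous family of orders $M$ that joins rogue waves to multiple-pole solitons. On the edge of the exterior region the order survives as a Stokes multiplier $e^{2\pi iM}$, which accounts for the difference between the two kinds of solution.

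## 1. Introduction

The fundamental rogue waves belong to a family of solutions of $iq_t+\frac12q_{xx}+|q|^2q=0$ introduced by Bilman and Miller [4]. Let $M>0$, write $(x,t)=(M\chi,M\tau)$, and let $\Sigma_c$ be a Schwarz-symmetric arc from $-i$ to $i$. Set
$$\vartheta(\lambda)=\chi\lambda+\tau\lambda^2+i\log\frac{\lambda-i}{\lambda+i},\qquad \mathbf G=\frac1{\sqrt2}\begin{bmatrix}1&1\\-1&1\end{bmatrix},$$
where the logarithm is cut on $\Sigma_c$ and vanishes at infinity. A subscript $+$ or $-$ marks a boundary value from the left or right.

**Riemann-Hilbert Problem 1.** Find $\mathbf P(\lambda)$, analytic off a clockwise Jordan curve $\Sigma_\circ$ enclosing $\Sigma_c$, such that $\mathbf P\to\mathbb I$ at infinity and $\mathbf P_+=\mathbf P_-e^{-iM\vartheta\sigma_3}\mathbf Ge^{iM\vartheta\sigma_3}$ on $\Sigma_\circ$.

Put $q=2i\lim_{\lambda\to\infty}\lambda P_{12}$. By [4, §1], $q$ is a multiple-pole soliton when $2M$ is an integer, and the fundamental rogue wave of order $k$ is
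$$\psi_k=(-1)^ke^{-it}q,\qquad M=\tfrac12k+\tfrac14 .$$
Since $q$ is even in $x$ and $q(x,-t)=q(x,t)^*$, we take $\chi,\tau\ge0$.

We use the notation
$$p=\frac{\ln2}{2\pi},\qquad \mathbf L[c]=\begin{bmatrix}1&0\\c&1\end{bmatrix},\qquad \mathbf U[c]=\begin{bmatrix}1&c\\0&1\end{bmatrix},\qquad \theta(\lambda)=\chi\lambda+\tau\lambda^2-2\arctan\lambda .$$
Near the real axis, $\vartheta=\theta+\pi$ to the right of $\Sigma_c$ and $\vartheta=\theta-\pi$ to the left. In estimates, $c$ and $C$ are positive constants, and $\asymp$ denotes two-sided bounds.

### 1.1. Earlier work

In [4] the quadrant is divided into the channels $\mathcal C$, the shelves $\mathcal S$ and the exterior $\mathcal E$. Asymptotic formulas are proved on compact subsets of each region: for all $M$ in $\mathcal C$ and $\mathcal S$, and for rogue waves in $\mathcal E$. Results of the same kind for solitons and breathers are in [2, 12]. In the near field, where $(Mx,M^2t)$ is bounded, $q/M$ converges to the rogue wave of infinite order [1, 3, 4].

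Three regimes are left open in [4]: neighborhoods of the boundary curves, unbounded $(\chi,\tau)$, and the zone between the near and far fields. We treat all three.

The special functions that appear are known. Painlevé-II functions at folds of caustics, and their analogues at cusps, were studied by Haberman and Sun, Suleimanov, and Kitaev [8, 10, 14, 15]. The function $v$ below arises for rogue waves of infinite order [3, 5, 13], and a relative of it arises in a long-time problem [16]. Our proofs use the Deift–Zhou method [7] and the parametrices of [4]. The additional ingredients are a closed form for the modified phase and contour estimates that stay uniform when critical points merge.

### 1.2. The regions and the modified phase

The region $\mathcal C$ is the set on which the zeros of $\vartheta'$ are real and simple. Its boundary consists of the points at which $-\nu\le0$ is a multiple zero:
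$$\chi_0(\nu)=\frac{2(1+3\nu^2)}{(1+\nu^2)^2},\qquad\tau_0(\nu)=\frac{2\nu}{(1+\nu^2)^2}.\tag{1.1}$$
There is a cusp $(\chi^\sharp,\tau^\sharp)=(\frac94,\frac{3\sqrt3}8)$ at $\nu=1/\sqrt3$.

Outside $\overline{\mathcal C}$, the phase $\vartheta$ is replaced in [4] by a function $h=\chi\lambda+\tau\lambda^2+O(\lambda^{-1})$. Its derivative has residues $\pm i$ at $\pm i$ and equals a quadratic times $R/(\lambda^2+1)$. Here $R^2=(\lambda-\lambda_0)(\lambda-\lambda_0^*)$, $R\sim\lambda$, and $R$ is cut on an arc $\Sigma_g$ from $\lambda_0^*$ to $\lambda_0=A+iB$. In [4] these data are found from a polynomial equation of degree seven. They can be written down explicitly. Let
$$\Lambda=\sqrt{1+\nu^2},\qquad \alpha=\frac{3\nu^2-1}{1+\nu^2},\qquad\beta=\sqrt{1-\eta^2}.$$

**Proposition 1.1.** *The formulas*
$$\chi=\frac{2\eta(1+3\nu^2)}{\Lambda^2(\nu^2+\eta^2)},\qquad \tau=\frac{2\nu}{\Lambda^2(\nu^2+\eta^2)}\tag{1.2}$$
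*map $\{\nu\ge0,\ 0\le\eta<1\}\setminus\{(0,0)\}$ bijectively onto the complement of $\overline{\mathcal C}$. In these coordinates $A=-\nu\eta$, $B=\Lambda\beta$, and*
$$h'=\frac{2\left(2\nu\lambda^2+\Lambda^2\eta\lambda+\nu(1-\nu^2)\right)R}{\Lambda^2(\nu^2+\eta^2)(\lambda^2+1)}.\tag{1.3}$$
*The roots of the quadratic are*
$$a,b=A+\frac{\Lambda^2}{4\nu}\left(\eta\alpha\mp\sqrt{\alpha^2-\beta^2}\right).\tag{1.4}$$
*On the real axis to the right of both cuts, $h=\gamma+H$, where*
$$\gamma=\chi A+\tau(A^2-\tfrac12B^2)+2\arctan\nu,\qquad H=(\chi+\tau(\lambda+A))R-2\arctan\frac{\nu\lambda-\eta}{R}.$$

Thus $\mathcal S=\{\alpha>\beta\}$ and $\mathcal E=\{\alpha<\beta\}$. The two parts of $\mathcal E$ distinguished in [4] are $\mathcal E_\chi=\{\alpha<-\beta\}$ and $\mathcal E_\tau=\{|\alpha|<\beta\}$. Setting $\eta=1$ in (1.2) gives (1.1). We write $\kappa=\gamma-\pi$, so that $h_++h_-=2\kappa$ on $\Sigma_g$ when $\Sigma_g$ lies to the left of $\Sigma_c$ [4, §1.6].

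We next measure closeness to the boundary curves by a number $\delta$, and closeness to the cusp by a number $\varepsilon$. Outside $\mathcal C$, put
$$\varepsilon=|\alpha|+\beta,\qquad \delta=\beta\ \ (\alpha\le0),\qquad\delta=\min\{\beta,|\alpha^2-\beta^2|^{1/2}\}\ \ (\alpha>0).$$
In $\mathcal C$, let $a<b$ be the two largest zeros of $\vartheta'$, and put
$$\Lambda=\sqrt{1+a^2},\quad d_1=\frac{1-a^2-2ab}{\Lambda^2},\quad d_2=\frac{b-a}\Lambda,\quad\delta=\min\{d_1,d_2\},\quad\varepsilon=d_1+d_2.$$
The factor $\Lambda$ is large only near the origin. The effective large parameters are
$$N=\frac{M\delta^3\varepsilon}{\Lambda},\qquad N_*=\frac{M\varepsilon^4}{\Lambda}.$$

### 1.3. Results

#### 1.3.1. Asymptotic behavior in $\mathcal C$, $\mathcal S$ and $\mathcal E$

We first recall the approximations of [4]. Let $\varphi=\vartheta$ in $\mathcal C$ and $\varphi=h$ in $\mathcal S$, and let $\Sigma_c$ cross $\mathbb R$ between $a$ and $b$. In $\mathcal S$, the cut $\Sigma_g$ crosses $\mathbb R$ at $a$, and values at $a$ are taken from the right. For $z=a,b$ set
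$$\mathcal A_z=\sqrt{\frac{2p}{M|\varphi''(z)|}},\qquad \Omega_z=-2M\varphi(z)\pm\left[p\ln\left(2M(b-a)^2|\varphi''(z)|\right)+\frac\pi4-\arg\Gamma(ip)\right],$$
with the upper sign at $b$. In $\mathcal S$ set also
$$\mu=p\int_a^b\frac{ds}{R(s)},\qquad K(\lambda)=p\log\frac{\lambda-a}{\lambda-b}+pR(\lambda)\int_a^b\frac{ds}{R(s)(s-\lambda)},$$
$$\Phi=M\kappa+\mu,\quad\Delta_a=\pi-2K(a)-2\mu,\quad\Delta_b=-2K(b)-2\mu,\quad c_z^\pm=\frac12\left(1\pm\frac{z-A}{|z-\lambda_0|}\right).$$
The approximations are
$$\mathfrak L^{\mathcal C}=\sum_{z=a,b}\mathcal A_ze^{i\Omega_z},\qquad \mathfrak L^{\mathcal S}=-iBe^{-2i\Phi}+\sum_{z=a,b}\mathcal A_z\left(c_z^+e^{i(\Omega_z+\Delta_z)}-c_z^-e^{-i(\Omega_z+\Delta_z+4\Phi)}\right).$$

**Theorem 1.2.** *There are absolute constants $N_0$ and $C$ such that the following hold whenever $N\ge N_0$.*

(i) *In $\mathcal C$, $|q-\mathfrak L^{\mathcal C}|\le C\Lambda\delta N^{-3/2}$.*

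(ii) *In $\mathcal S$, $|q-\mathfrak L^{\mathcal S}|\le C\Lambda\delta N^{-1}$.*

(iii) *In $\mathcal E$, with $M=\frac12k+\frac14$,*
$$\left|\psi_k-Be^{-iM(\tau+2\gamma)}\right|\le\frac{C\delta}{(1+\chi+\tau)N}.$$

On compact subsets of the regions $N\asymp M$, so this contains the three asymptotic theorems of [4]. In $\mathcal C$ and $\mathcal S$ one has $\mathcal A_a\asymp\Lambda\delta N^{-1/2}$, so the errors are smaller than the oscillatory terms as soon as $N$ is large. For large $(\chi,\tau)$ the error in (iii) is $O(1/(x+t))$, uniformly in $k$.

#### 1.3.2. The transition functions

For a polynomial $\Theta(\zeta)$ of degree $d$, let $\ell_j$ be the ray $\arg\zeta=(2j-1)\pi/(2d)$. All rays are oriented outward. In the next two problems the parameters are real, $\mathbf Y$ is bounded and analytic off the rays, and the jump at $\zeta^*$ is the Hermitian adjoint of the jump at $\zeta$.

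**Riemann-Hilbert Problem 2.** Let $\Theta=\frac43\zeta^3+y\zeta$ or $\Theta=\zeta^4+T\zeta^2+X\zeta$. Find $\mathbf Y\to\mathbb I$ whose jumps on $\ell_1,\ell_2,\ell_3$ are
$$\mathbf L[e^{i\omega}e^{2i\Theta}],\qquad\mathbf U[i\sin\omega\;e^{-2i\Theta}],\qquad\mathbf L[-e^{-i\omega}e^{2i\Theta}].$$

**Riemann-Hilbert Problem 3.** Let $\Theta=-\frac43\zeta^3-y\zeta$. Find $\mathbf Y$ with $\mathbf Y(-\zeta)^{-ip\sigma_3}\to\mathbb I$, whose jumps are $\mathbf U[\frac12e^{-2i\Theta}]$ on $\ell_1$, $\mathbf L[-e^{2i\Theta}]$ on $\ell_2$, and $2^{\sigma_3}$ on $(0,\infty)$.

**Lemma 1.3.** *These problems are uniquely solvable. The matrix normalized to $\mathbb I$ equals $\mathbb I+\mathbf Y_1\zeta^{-1}+O(\zeta^{-2})$, uniformly for bounded parameters. Denote $2i(\mathbf Y_1)_{12}$ by $u(y;\omega)$ and $\mathcal U(X,T;\omega)$ in the two cases of Problem 2, and by $v(y)$ in Problem 3. Then $u$ is real and*
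$$u''=yu-2u^3,\qquad v''=yv-2|v|^2v,\qquad \operatorname{Im}(v^*v')=\tfrac12p,$$
$$i\mathcal U_T+\tfrac12\mathcal U_{XX}+|\mathcal U|^2\mathcal U=0,\qquad \mathcal U_{XXX}+6|\mathcal U|^2\mathcal U_X-2T\mathcal U_X+2iX\mathcal U=0 .$$
*In the cubic case of Problem 2,*
$$2i\mathbf Y_1=\begin{bmatrix}m&u\\u&-m\end{bmatrix},\qquad m=yu^2-u'^2-u^4.$$

#### 1.3.3. Asymptotic behavior in the transition layers

**Theorem 1.4.** *Let $n=M\alpha^4/\Lambda$, where $\alpha$ and $\Lambda$ are the functions of $\nu$ defined above. For each $y_0>0$ there is $n_0$ such that the following hold uniformly for $n\ge n_0$ and $|y|\le y_0$. In* (i) *and* (ii), *$w=2^{1/3}\Lambda|\alpha|n^{-1/3}$.*

(i) *(Between $\mathcal C$ and $\mathcal E$.) If $\alpha<0$, $\tau=\tau_0(\nu)$ and $\chi=\chi_0(\nu)+y/(Mw)$, then*
$$q=we^{-2iM\theta(-\nu)}\left[u(y;2\pi M)+O(n^{-1/3})\right].$$

(ii) *(Between $\mathcal C$ and $\mathcal S$.) If $\alpha>0$, $\tau=\tau_0(\nu)$ and $\chi=\chi_0(\nu)-y/(Mw)$, then*
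$$q=we^{-2iM(\theta(-\nu)-\pi)}\left(\frac{2\nu w}{3\nu^2-1}\right)^{2ip}\left[v(y)+O(n^{-1/6})\right].$$

(iii) *(Between $\mathcal S$ and $\mathcal E$.) Let $(\chi,\tau)$ be given by (1.2) with $\alpha>0$, and put*
$$z=\frac{a+b}2,\quad R(z)=|z-\lambda_0|,\quad w=\left(\frac{2(1+z^2)}{M\tau R(z)}\right)^{1/3},\quad y=-\frac{(b-a)^2}{w^2},\quad\Xi=2MH(z).$$
*Then, with $u$ and $m$ evaluated at $(y;2\pi M-\frac\pi2)$,*
$$q=-ie^{-2iM\kappa}\left[B+wu\left(\cos\Xi-i\frac{z-A}{R(z)}\sin\Xi\right)+iwm\frac{B}{R(z)}+O(wn^{-1/3})\right].$$

**Theorem 1.5.** *Let $z=-1/\sqrt3$ and $w=\left(64/(9\sqrt3M)\right)^{1/4}$, and put*
$$X=Mw\left(\chi-\chi^\sharp+2z(\tau-\tau^\sharp)\right),\qquad T=Mw^2(\tau-\tau^\sharp).$$
*As $M\to\infty$ through arbitrary real values, uniformly for bounded $(X,T)$,*
$$q=we^{-2iM\theta(z)}\,\mathcal U(X,T;2\pi M)+O(M^{-1/2}).$$

**Remark.** The function $u(\cdot\,;\omega)$ has Stokes multiplier $e^{i\omega}$. By the connection formulas of Its and Kapaev [9], it decays as $y\to+\infty$ when $\sin\omega=0$; this is the Ablowitz–Segur case. Otherwise it oscillates about $\pm\sqrt{y/2}$ with amplitude $(-\pi^{-1}\ln|\sin\omega|)^{1/2}(2y)^{-1/4}$. The oscillation is absent exactly when $\sin\omega=\pm1$, the tritronquée case. Rogue waves therefore leave $\mathcal C$ for $\mathcal E$ through a tritronquée solution, and leave $\mathcal S$ for $\mathcal E$ through an Ablowitz–Segur solution. For solitons the two roles are exchanged.

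#### 1.3.4. Completeness of the description

**Proposition 1.6.** *Every sequence $(M,\chi,\tau)$ with $M\to\infty$ has a subsequence along which one of the following holds.*

(a) *$N\to\infty$.*

(b) *One part of Theorem 1.4 applies, with $y$ bounded and $n\to\infty$.*

(c) *The variables $(X,T)$ of Theorem 1.5 are bounded.*

(d) *$(Mx,M^2t)$ is bounded.*

Case (d) is the known near field, so the description of rogue waves is complete. For other $M$ it covers $\overline{\mathcal C\cup\mathcal S}$ and the adjacent layers; we do not treat the rest of $\mathcal E$ for those orders.

**Corollary 1.7.** *Uniformly for bounded $y$,*
$$(k/4)^{1/3}\,\psi_k\left(k+\tfrac12+(k/4)^{1/3}y,\,0\right)=u(y;\tfrac\pi2)+O(k^{-1/3}).$$
*Moreover, with $B=0$ on $\overline{\mathcal C}$ and $0<r_0\le2$ fixed,*
$$\sup_{\chi+\tau\ge r_0}\big||\psi_k|-B\big|\asymp k^{-1/4}\qquad(k\to\infty).$$

Lemma 1.3, Proposition 1.6 and Corollary 1.7 are proved in the appendices.

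## 2. Properties of the Phases $\vartheta$ and $h$

### 2.1. Proof of Proposition 1.1

Along a ray $\chi/\tau=\text{const}$, (1.2) gives
$$\frac{d\ln\tau}{d\ln\nu}=-\frac{\nu^2(1+3\nu^2)^2+\eta^2(1-6\nu^2-3\nu^4)}{\Lambda^2(1+3\nu^2)(\nu^2+\eta^2)}.$$
The numerator is affine in $\eta^2$. It is positive at $\eta=0$, and at $\eta=1$ it equals $\Lambda^2(1-3\nu^2)^2$. Hence $\tau$ decreases strictly while $\eta<1$. Also $\tau\to\infty$ as $\nu\to0$, $\tau\to0$ as $\nu\to\infty$, and $\eta=1$ corresponds to $\partial\mathcal C$. On the axis $\nu=0$ we have $\chi=2/\eta$. The map is therefore a real-analytic bijection.

With the stated $A$ and $B$ we have $R(i)=\nu+i\eta$, and the quadratic in (1.3) equals $-\Lambda^2(\nu-i\eta)$ at $\lambda=i$. So (1.3) has the required residues. Expansion at infinity gives $2\tau\lambda+\chi+O(\lambda^{-2})$. At $\nu=0$ our data reduce to $A=0$ and $B^2=1-4/\chi^2$. The data of [4, §3.1] are the unique analytic continuation of these values, so the two agree.

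Formula (1.4) is the quadratic formula. To verify $h=\gamma+H$, differentiate, using
$$\frac{d}{d\lambda}\arctan\frac{\nu\lambda-\eta}{R}=\frac{\eta\lambda+\nu}{(\lambda^2+1)R},$$
and compare constants at infinity. Finally, $\int_{\lambda_0}^id\lambda/R=\log\left((1+\eta)(1-i\nu)/B\right)$, which shows that $\gamma$ is the constant so named in [4]. ∎

### 2.2. Gradient lines

Let $\varphi$ be $\vartheta$ or $h$, and write
$$\varphi'=\frac{c_0\prod_j(\lambda-z_j)^{m_j}}{\lambda^2+1},$$
with $m_j=\frac12$ at $\lambda_0$ and $\lambda_0^*$. The function $|\operatorname{Im}\varphi|$ is single-valued. It vanishes on $\mathbb R$ and, for $h$, at $\lambda_0$ [4, Lemma 3.3]. A *line* will mean a curve on which $\operatorname{Re}\varphi$ is constant, oriented so that $|\operatorname{Im}\varphi|$ increases. A line ends at a zero of $\varphi'$, at $\pm i$, or at infinity. Put
$$f_z(r)=\frac{|c_0|\prod_j(r+|z-z_j|)^{m_j}}{(\Lambda+r)^2}.$$

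**Lemma 2.1.** *Suppose that $|z|\le C\Lambda$, and that zeros of total multiplicity at least two lie within $C\Lambda$ of $z$.*

(a) *Every path from $z$ to a point at distance $r$ satisfies $\int|\varphi'||d\lambda|\ge c\,rf_z(r)$. Moreover $f_z(r')\ge cf_z(r)$ for $r'\ge r$.*

(b) *The length of a line inside any disk of radius $r$ is at most $Cr$.*

*Proof.* (a) The path meets each circle $|\lambda-z|=s$ with $r/2\le s\le r$. On such a circle $|\lambda^2+1|\le C(\Lambda+r)^2$ and $|\lambda-z_j|\ge\big|s-|z-z_j|\big|$. For a fixed fraction of the values $s$, the last quantity exceeds $c(r+|z-z_j|)$ for every $j$. This proves the first claim. For the second, $(r+|z-z_j|)/(\Lambda+r)$ is increasing up to a bounded factor whenever $|z-z_j|\le C\Lambda$.

(b) Consider a disk whose radius $\rho$ is at most half the distance from its center to the zeros and poles of $\varphi'$. On it $|\varphi'|$ varies by a bounded factor, so $|\operatorname{Im}\varphi|$ oscillates by at most $C\rho\min|\varphi'|$. Along a line, $|\operatorname{Im}\varphi|$ increases at the rate $|\varphi'|$. The length of the line inside this disk is therefore at most $C\rho$. There are at most six zeros and poles. Apart from those points, any disk of radius $r$ is covered by such disks with radii summing to $O(r)$. ∎

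Let $z$ be a zero of $\varphi'$ of order $m_z$ with $\operatorname{Im}\varphi(z)=0$. Surround it by a disk $D_z$ that is round in the coordinate $(\varphi-\varphi(z))^{1/(m_z+1)}$. We take its radius $\rho_z$ to be at most a small fixed fraction of the distance to the other zeros and poles, so this coordinate has bounded distortion. Put $N_z=M\rho_zf_z(\rho_z)$. By Lemma 2.1(a), the lines issuing from $z$ satisfy
$$M|\operatorname{Im}\varphi(\lambda)|\ge cN_z\frac{|\lambda-z|}{\rho_z}\qquad\text{outside }D_z.\tag{2.1}$$
By Lemma 2.1(b), the function $e^{-2M|\operatorname{Im}\varphi|}$ has $L^1$ norm and squared $L^2$ norm $O(\rho_ze^{-cN_z})$ there. A line issuing from another zero cannot enter $D_z$, because followed backward it would reach the zero level inside $D_z$.

### 2.3. Sizes of the disks

**Lemma 2.2.** *In $\mathcal C$ and $\mathcal S$ one can take $\rho_a\asymp\rho_b\asymp\Lambda\delta$. In $\mathcal S$, and in any bounded part of $\mathcal E$, one can take $\rho_{\lambda_0}\asymp B$. For each of these disks, $N_z\ge cN$ and $\rho_z/N_z\le C\Lambda\delta/N$.*

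*Proof.* In $\mathcal C$, the residues at $\pm i$ determine the remaining linear factor of $\vartheta'$:
$$\vartheta'=\frac{2(\lambda-a)(\lambda-b)\left(1-ab-(a+b)\lambda\right)}{(1+a^2)(1+b^2)(1+\lambda^2)}.\tag{2.2}$$
Since $\tau\ge0$ and the third zero lies to the left of $a$, we have $a+b\le0$ and $d_1>0$. Hence $1+|b|\asymp\Lambda$, and the third zero is at distance $\Lambda^2d_1/|a+b|\ge c\Lambda d_1$ from $a$. Differentiating (2.2) gives
$$|\varphi''(a)|\asymp\delta\varepsilon\Lambda^{-3},\qquad\varphi''(b)\ge c\,\delta\varepsilon\Lambda^{-3}.\tag{2.3}$$

Outside $\mathcal C$, (1.4) gives $(a-A)(b-A)=\frac12\beta^2(1-\nu^2)$. The root nearer to $A$ thus lies within $B/\sqrt2$ of $A$, and both roots are at distance at least $cB$ from $\lambda_0$. From $|\lambda_0-i||\lambda_0^*-i|=\nu^2+\eta^2$ we get $|\lambda_0-i|\ge c\Lambda$.

In $\mathcal S$ we have $\tau\asymp\Lambda^{-3}$, $1+|a|\asymp1+|b|\asymp\Lambda$ and $b-a\asymp\Lambda(\alpha^2-\beta^2)^{1/2}$. Since $\beta(\alpha^2-\beta^2)^{1/2}\asymp\delta\varepsilon$, (2.3) holds again. So at the real zeros $N_z\asymp M\rho_z^2|\varphi''(z)|\ge cN$.

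In $\mathcal S$ and in bounded parts of $\mathcal E$,
$$\tau|\lambda_0-a||\lambda_0-b|\ge c\tau B(B+|b-a|)\ge c\beta\varepsilon/\Lambda,$$
where a limit is understood at $\nu=0$. Hence $N_{\lambda_0}\ge cM\beta^3\varepsilon/\Lambda$. Both assertions now follow from $\beta\ge\delta$. ∎

The hypothesis of Lemma 2.1 holds in all these cases. The required zeros are $a,b$ in $\mathcal C$ and $\mathcal S$, and $b,\lambda_0,\lambda_0^*$ in $\mathcal E$.

### 2.4. The small-norm formula

Our jump contours consist of boundedly many lines, disk boundaries and short joining arcs. By Lemma 2.1(b) and David's theorem [6], their Cauchy projections are uniformly bounded on $L^2$; see also [11]. Let $\mathbf F=\mathbb I+\mathbf F_1\lambda^{-1}+\cdots$ have jump $\mathbb I+\mathbf e$ on such a contour, with $\|\mathbf e\|_\infty$ small. Then $\|\mathbf F_--\mathbb I\|_2\le C\|\mathbf e\|_2$, and
$$\mathbf F_1=-\frac1{2\pi i}\int\mathbf F_-\mathbf e\,d\lambda=-\frac1{2\pi i}\int\mathbf e\,d\lambda+O(\|\mathbf e\|_2^2).\tag{2.4}$$
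Below, $\mathbf F$ is always the deformed unknown times the inverse of its parametrix. We describe only the upper half-plane, since the lower one follows by Schwarz symmetry.

## 3. Far-Field Asymptotic Behavior in the Domains $\mathcal C$ and $\mathcal S$

### 3.1. Steepest descent deformation

In $\mathcal C$, two lines issue from each of $a$ and $b$. The two on which $\operatorname{Im}\vartheta>0$ cannot reach $i$ or a zero of $\vartheta'$, so they tend to infinity, in a common direction. The other two are trapped between them and must end at $i$. Let $\Sigma_c$ pass between the latter pair.

The restriction of $\mathbf P$ to the interior of $\Sigma_\circ$ extends to an entire function $\mathbf E$. Define
$$\mathbf W=\mathbf Ee^{-iM\vartheta\sigma_3}\mathbf Ce^{iM\vartheta\sigma_3},\tag{3.1}$$
where the constant matrix $\mathbf C$ is

- $2^{\sigma_3/2}$ in the curvilinear triangle with vertices $a,b,i$;
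- $\mathbf G\mathbf L[1]=2^{\sigma_3/2}\mathbf U[\frac12]$ in the rest of the region between the unbounded lines;
- $\mathbf G$ elsewhere.

Then $\mathbf W$ is bounded at $i$ and has the same expansion as $\mathbf P$ at infinity. Its jump is $2^{\sigma_3}$ on $[a,b]$. On the lines from $a$ the jumps are $\mathbf U[\frac12e^{-2iM\vartheta}]$ (toward $i$) and $\mathbf L[-e^{2iM\vartheta}]$ (toward infinity). On the lines from $b$ the signs of the off-diagonal entries are reversed. These are the jumps of [4, §2], with the lenses opened as far as the gradient lines.

In $\mathcal S$, by [4, §3.1.4], the level $\operatorname{Im}h=0$ consists of $\mathbb R$ and arcs from $\lambda_0$ to $a$, $b$ and $i\infty$. It cuts the upper half-plane into three domains, none containing a zero of $h'$. The lenses of [4, §5.1] can therefore be opened fully. The resulting jumps on the lines are:

| Line from | to $i$ | to $e^{i\pi/4}\infty$ | to $e^{3\pi i/4}\infty$ |
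|---|---|---|---|
| $a$ | $\mathbf U[-\frac12e^{-2iMh}]$ | none | $\mathbf U[-e^{-2iMh}]$ |
| $b$ | $\mathbf U[-\frac12e^{-2iMh}]$ | $\mathbf L[e^{2iMh}]$ | none |
| $\lambda_0$ | $\mathbf U[e^{-2iMh}]$ | $\mathbf L[-e^{2iMh}]$ | $\mathbf U[e^{-2iMh}]$ |

There is also the jump $2^{\sigma_3}$ on $[a,b]$. On $\Sigma_g$, which is oriented upward through $a$, the jump is
$$\mathbf J=\begin{bmatrix}0&e^{-2iM\kappa}\\-e^{2iM\kappa}&0\end{bmatrix}.$$

### 3.2. Parametrix construction

For real $\phi$ define
$$\mathbf O_\phi=e^{-i\phi\sigma_3}\mathbf G^{-1}\left(\frac{\lambda-\lambda_0}{\lambda-\lambda_0^*}\right)^{\sigma_3/4}\mathbf Ge^{i\phi\sigma_3},\qquad\text{so that}\qquad 2i\lim_{\lambda\to\infty}\lambda(\mathbf O_\phi)_{12}=Be^{-2i\phi}.$$
The outer parametrix of [4] is $\left(\frac{\lambda-a}{\lambda-b}\right)^{ip\sigma_3}$ in $\mathcal C$. In $\mathcal S$ it is
$$\mathbf O_{\Phi+\pi/4}\,e^{-i(\tilde K+\mu)\sigma_3},\qquad\tilde K=pR(\lambda)\int_a^b\frac{ds}{R(s)(s-\lambda)}.$$

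Both are uniformly bounded outside the disks. In $\mathcal C$ this is clear. In $\mathcal S$, the factor $\mathbf O_\phi$ is bounded because $\rho_{\lambda_0}\asymp B$. Also, $\operatorname{Im}\tilde K$ is a bounded harmonic function on the double cover of the upper half-plane branched at $\lambda_0$. Its boundary values lie in $\{0,\pm\pi p\}$, so $|\operatorname{Im}\tilde K|\le\pi p$.

In the disks of Lemma 2.2 we use the parabolic cylinder and Airy parametrices of [4, §§2.2, 5.2]. They satisfy the jump conditions exactly, because our lines are rays in the local coordinates $\zeta$. On the Airy circles, $\mathbf e=O(N_{\lambda_0}^{-1})$. On $\partial D_z$ for $z=a,b$,
$$\mathbf e=\boldsymbol\Pi_z(\lambda)\left[\mathbf Z\zeta^{-1}+O(\zeta^{-2})\right]\boldsymbol\Pi_z(\lambda)^{-1},\qquad|\zeta|\asymp N_z^{1/2}.\tag{3.2}$$
Here $\mathbf Z$ is a constant off-diagonal matrix, and the remainder is $O(\zeta^{-3})$ off the diagonal. The factor $\boldsymbol\Pi_z$ is analytic in $D_z$ with determinant one. It is the outer parametrix times $\zeta^{ip\sigma_3}$ and unitary constants, so it is uniformly bounded.

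### 3.3. Small-norm problem for the error

The residues of the first term of (3.2) were computed in [4, §§2.4, 5.4], and they do not depend on the radii. Together with the outer parametrix they give $\mathfrak L^{\mathcal C}$ and $\mathfrak L^{\mathcal S}$.

By (2.1) and Lemma 2.2, we have $\|\mathbf e\|_\infty=O(N^{-1/2})$. All remaining terms in (2.4) are $O(\sum_z\rho_z/N_z)=O(\Lambda\delta/N)$. This proves Theorem 1.2(ii).

In $\mathcal C$ the matrices $\boldsymbol\Pi_z$ are diagonal or off-diagonal. Put $s=(\Lambda\delta/N)^{1/2}$. The off-diagonal part of $\mathbf e$ is $O(s)$ in $L^2$. Its diagonal part is $O(sN^{-1/2})$ in $L^2$ and $O(N^{-1})$ in $L^\infty$. The integral equation for $\mathbf F_-$ gives the same two $L^2$ bounds for the parts of $\mathbf F_--\mathbb I$. Hence the off-diagonal part of $\int(\mathbf F_--\mathbb I)\mathbf e\,d\lambda$ is $O(s^2N^{-1/2})$. The off-diagonal remainder in (3.2) contributes the same order. This proves Theorem 1.2(i). ∎

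## 4. Far-Field Asymptotic Behavior of Rogue Waves in the Domain $\mathcal E$

Let $M=\frac12k+\frac14$. We recall the outcome of [4, §4]. The level $\operatorname{Im}h=0$ contains a loop through $\lambda_0$ around $i$. The outer parametrix is $\mathbf O_{M\gamma}$, which produces the leading term of Theorem 1.2(iii). In the upper half-plane, the jumps of $\mathbf F$ are conjugates by $\mathbf O_{M\gamma}$ of the following matrices:

- $\mathbb I+O(N_{\lambda_0}^{-1})$ on the Airy circle;
- triangular matrices with entries $O(e^{-2M|\operatorname{Im}h|})$ on contours inside the loop;
- $\mathbf L[\pm e^{2iMh}]$ on a contour around the outside of the loop, where $\operatorname{Im}h>0$.

It remains to bound $\mathbf F_1$. Put $\varrho=(\nu^2+\eta^2)^{1/2}$, so that $\varrho\asymp(1+\chi+\tau)^{-1}$ in $\mathcal E$. Let $\varrho_0$ be a small constant.

### 4.1. The case $\varrho\ge\varrho_0$

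Collapse the inner contours onto the line from $\lambda_0$ to $i$. The jump on the outer contour continues analytically through the component of $\{\operatorname{Im}h\ne0\}$ that adjoins the loop. Crossing $\Sigma_g$ only multiplies $\mathbf O_{M\gamma}$ by a constant unitary matrix, so the conjugating factor stays bounded. We push this contour to infinity along the lines that issue from the loop.

If $\alpha\le-\beta$, the roots $a,b$ are real and these lines meet no zero of $h'$. The contour then becomes the two remaining lines from $\lambda_0$. In $\mathcal E_\chi$ these lie in one unbounded component of $\{\operatorname{Im}h\neq0\}$ [4, §3.1.4], and they tend to infinity in the same direction.

In $\mathcal E_\tau$, the zero level consists of $\mathbb R$ and a second component, formed by the loop and an arc from $\lambda_0$ to $i\infty$ [4, §3.1.4]. Between the two components lies one root $z_c$. Call $z_c$ *exposed* if a line from the loop runs into it. In that case the new contour also contains the lines ascending from $z_c$; only one of them is needed if the incoming line starts at $\lambda_0$.

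**Lemma 4.1.** *If $z_c$ is exposed, then $r=\operatorname{Im}z_c\ge c\delta$ and $M|\operatorname{Im}h(z_c)|\ge cN$.*

*Proof.* In this part of $\mathcal E_\tau$ we have $\nu\ge c$, $\beta\asymp\varepsilon$ and $r\asymp(\beta^2-\alpha^2)^{1/2}$. For $\alpha>0$, the first claim is the definition of $\delta$.

Let $\alpha\le0$, and suppose that $r\le c_1\beta$ with $c_1$ small. Integrating (1.3) vertically gives $|\operatorname{Im}h(z_c)|\le Cr^3\beta$. By Lemma 2.1(a), a line from $\lambda_0$ that reached $z_c$ would have $|\operatorname{Im}h|\ge c\beta^4$ there. So no line from $\lambda_0$ meets $z_c$. The same is true along the path into $\mathcal E_\chi$ obtained by decreasing $\beta$ at fixed $\nu$. By continuity, the two outer lines from $\lambda_0$ tend to infinity in the same direction.

If $z_c$ were exposed, these two lines would have the same directions at infinity as the two lines ascending from $z_c$. But those directions differ. Otherwise the ascending lines would enclose a line descending from $z_c$, contrary to the minimum principle for $\operatorname{Im}h$. This proves the first claim.

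The two lines descending from $z_c$ end on the zero level. If both ended on its second component, they would enclose one of the ascending lines in a bounded set, which is impossible. So one of them ends on $\mathbb R$. Lemma 2.1(a), applied to that line, gives $M|\operatorname{Im}h(z_c)|\ge cMr^3\beta\ge cN$. ∎

By Lemmas 2.1 and 4.1, on the lines ascending from an exposed $z_c$ we have $M|\operatorname{Im}h|\ge cN(1+|\lambda-z_c|/\delta)$. They therefore contribute $O(\delta e^{-cN})$ to (2.4). The lines from $\lambda_0$ and the Airy circle contribute $O(B/N_{\lambda_0})$. By Lemma 2.2, $\mathbf F_1=O(\delta/N)$.

### 4.2. The case $\varrho<\varrho_0$

Here $\delta\asymp1$, $N\asymp M$ and $|\lambda_0-i|\asymp\varrho^2$. The roots $a,b$ are real or have modulus at most $1/\sqrt2$. With $\xi=(\lambda-\lambda_0)/(i-\lambda_0)$, formula (1.3) and the residue at $i$ give
$$h'\,d\lambda=\frac{i\xi^{1/2}}{\xi-1}\left(1+O(\varrho^2)\right)d\xi$$
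on bounded sets of $\xi$. The limiting differential does not depend on the parameters. Its zero level contains a loop through $\xi=0$ around $\xi=1$. We can thus take the lenses and the Airy disk to be fixed in the $\xi$-plane, up to small adjustments near $\xi=0$. On the resulting contour $\Sigma^+$, which has diameter $O(\varrho^2)$, we have $\mathbf e=\mathbf O_{M\gamma}\,O(M^{-1})\,\mathbf O_{M\gamma}^{-1}$.

The conjugating factor is now large, so we solve the problem on $\Sigma^+$ separately. Let $\mathbf D=e^{-iM\gamma\sigma_3}\mathbf G^{-1}\varrho^{\sigma_3/2}$. On $\Sigma^+$ the matrix $\mathbf D^{-1}\mathbf O_{M\gamma}$ and its inverse are bounded, so $\mathbf D^{-1}\mathbf e\mathbf D=O(M^{-1})$. By small-norm theory in the $\xi$-plane, there is a normalized solution $\mathbf F^+$ of the jump conditions on $\Sigma^+$ alone. On the circle $|\lambda-i|=\frac12$ it satisfies $\mathbf D^{-1}\mathbf F^+\mathbf D=\mathbb I+O(\varrho^2/M)$, and hence $\mathbf F^+=\mathbb I+O(\varrho/M)$.

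Use $\mathbf F^+$ and its Schwarz reflection as parametrices for $\mathbf F$ in the disks $|\lambda\mp i|<\frac12$. Then (2.4) gives $\mathbf F_1=O(\varrho/M)$. This completes the proof of Theorem 1.2. ∎

## 5. Asymptotic Behavior in the Transition Layers

We prove Theorems 1.4 and 1.5 together. Let $d=3$ in Theorem 1.4, and let $d=4$ and $n=M$ in Theorem 1.5. Constants may now depend on the bounds for $y$, $X$ and $T$.

In each case we choose a base point on the boundary curve. Its phase $\varphi^0$ has a real critical point $z^0$ of order $d-1$. The contours are lines of $\varphi^0$, while the jumps contain the true phase $\varphi$. The disk $D$ about $z^0$ has radius $\rho\asymp wn^{1/d}$. Its coordinate $\zeta$ is defined by equating $M(\varphi^0(\lambda)-\varphi^0(z^0))$ to the leading monomial of $\Theta$, with $d\lambda/d\zeta>0$ at $z^0$. We shall verify two facts:

1. The decay estimate (2.1), with $N_z\asymp n$, holds for the true phase outside the disks.
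2. In $D$,
$$M\left(\varphi(\lambda)-\varphi(z^0)\right)=\Theta(\zeta)+O\left(n^{-1/d}|\zeta|(1+|\zeta|)^{d-2}\right).\tag{5.1}$$

### 5.1. Steepest descent deformation near $\partial\mathcal C$

Take the base point (1.1), so that $z^0=-\nu$. The remaining zero of $(\vartheta^0)'$ is $(\nu^2-1)/(2\nu)$, at distance at least $c\Lambda|\alpha|$ from $z^0$. We have $\vartheta'''(-\nu)=-4\alpha/\Lambda^4$, and at the cusp $\vartheta''''(z^0)=27\sqrt3/8$. These values give $d\lambda/d\zeta=w$ at $z^0$.

The difference $M(\vartheta-\vartheta^0)$ is a real constant plus $\pm y\tilde\zeta$, or plus $X\tilde\zeta+T\tilde\zeta^2$ at the cusp. Here
$$\tilde\zeta=(\lambda-z^0)/w=\zeta+O(n^{-1/d}\zeta^2)\quad\text{in }D.$$
This gives (5.1). Outside the disks, the imaginary part of the difference is $O(n^{1/3}|\lambda-z^0|/\rho)$ when $d=3$, which is dominated by (2.1). At the cusp it is $O(M^{1/2}|\lambda-z^0|^2)$, whereas Lemma 2.1(a) gives $M|\operatorname{Im}\vartheta^0|\ge cM|\lambda-z^0|^2$.

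*Theorem 1.4(i) and Theorem 1.5.* Consider the lines that leave $z^0$ along $\ell_1,\ell_2,\ell_3$. As in §3.1, the first and third tend to infinity and the second ends at $i$. Place $\Sigma_c$ on the second line and its reflection. Use (3.1) with $\mathbf C=\mathbf G\mathbf L[1]$ between the first and third lines, and $\mathbf C=\mathbf G$ elsewhere. Since $\vartheta=\theta\pm\pi$ on the two sides of $\Sigma_c$, the three jumps are
$$\mathbf L[e^{2\pi iM}e^{2iM\theta}],\qquad\mathbf U\left[\tfrac12\left(e^{2\pi iM}-e^{-2\pi iM}\right)e^{-2iM\theta}\right],\qquad\mathbf L[-e^{-2\pi iM}e^{2iM\theta}].$$
These have the form of Problem 2 with $\omega=2\pi M$. The outer parametrix is $\mathbb I$. Set $\boldsymbol\Pi=\mathbb I$ and $\theta_0=M\theta(z^0)$.

*Theorem 1.4(ii).* Now $b=(\nu^2-1)/(2\nu)>z^0$. Use (3.1) with $a$ replaced by $z^0$, taking the lines that leave $z^0$ along $\ell_1$ and $\ell_2$. The jumps in $D$ have the form of Problem 3. The outer parametrix is
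$$\left(\frac{\lambda-z^0}{\lambda-b}\right)^{ip\sigma_3}=\boldsymbol\Pi(\lambda)(-\zeta)^{ip\sigma_3},$$
where $\boldsymbol\Pi$ is analytic and bounded in $D$, and $\boldsymbol\Pi(z^0)=\left(2\nu w/(3\nu^2-1)\right)^{ip\sigma_3}$. Set $\theta_0=M(\theta(z^0)-\pi)$.

### 5.2. Steepest descent deformation between $\mathcal S$ and $\mathcal E$

Under the hypotheses of Theorem 1.4(iii), we have $\tau\asymp\Lambda^{-3}$ and $R(z)\ge c\Lambda\varepsilon$. Hence $w\le C\Lambda\varepsilon n^{-1/3}$, and (1.4) gives $|\alpha^2-\beta^2|\le C\varepsilon^2n^{-2/3}$. It follows that $\alpha\asymp\beta$, $\Lambda\asymp1$ and $w\asymp\beta n^{-1/3}$.

Take the base point with the same $\eta$ and with $\alpha=\beta$. Then $z$ and $\lambda_0$ differ from their base values by $O(\beta n^{-2/3})$. Write
$$h'=\left((\lambda-z)^2+\tfrac14yw^2\right)f,\qquad(h^0)'=(\lambda-z^0)^2f^0 .$$
By the definition of $w$, $Mf(z)w^3=4$. Outside the Airy disks, $f/f^0=1+O(n^{-2/3})$. In $D$ this gives
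$$M\frac{dh}{d\zeta}=4\zeta^2+y+O\left(n^{-1/3}(1+|\zeta|)\right),$$
which implies (5.1). Outside all the disks it gives $h'/(h^0)'=1+O(n^{-2/3})$, so (2.1) persists. In the Airy disks we use the lines of the true phase, joined to the base lines by short arcs on which the jumps are $\mathbb I+O(e^{-cn})$.

As the base point is approached from $\mathcal S$, the lines of §3.1 meet no zero of $h'$, so their endpoints do not change. The lines from $a$ and $b$ to $i$ merge. The deformation is algebraic, and it is valid for the true phase on either side of the boundary curve. We therefore obtain the jumps in the table, with $[a,b]$ shrunk to $z^0$ and $\Sigma_c$ placed on the merged line.

In the part of $D$ to the left of $\Sigma_g$, multiply $\mathbf W$ on the right by $\mathbf J^{-1}$. This removes the jump on $\Sigma_g$, and it turns $\mathbf U[-e^{-2iMh_+}]$ into $\mathbf L[e^{2iMh_-}]$. Put $\hat h=\kappa+H$, continued from the right of $\Sigma_g$. Then $h_-=\hat h\pm\pi$ on the two sides of $\Sigma_c$, and the three jumps become
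$$\mathbf L[e^{2\pi iM}e^{2iM\hat h}],\qquad\mathbf U[-\cos(2\pi M)\,e^{-2iM\hat h}],\qquad\mathbf L[e^{-2\pi iM}e^{2iM\hat h}].$$
These have the form of Problem 2, with $\omega=2\pi M-\frac\pi2$ and with phase $M\hat h+\frac\pi4$. Set $\theta_0=M\hat h(z^0)+\frac\pi4$. The outer parametrix is $\mathbf O_{M\kappa+\pi/4}$, and we let $\boldsymbol\Pi$ be its continuation through $D$ from the right.

### 5.3. Parametrix and error analysis

In $D$ take the parametrix
$$\boldsymbol\Pi(\lambda)\,e^{-i\theta_0\sigma_3}\,\mathbf Y(\zeta)\,e^{i\theta_0\sigma_3},$$
multiplied on the right by $\mathbf J$ to the left of $\Sigma_g$ in the case of §5.2. By (5.1), the jump left over on the rays in $D$ satisfies
$$\mathbf e=O\left(n^{-1/d}|\zeta|(1+|\zeta|)^{d-2}e^{-c|\zeta|^d}\right).$$
It contributes $O(wn^{-1/d})$ to (2.4). On $\partial D$ we have $|\zeta|\asymp n^{1/d}$ and
$$\mathbf e=\zeta^{-1}\boldsymbol\Pi e^{-i\theta_0\sigma_3}\mathbf Y_1e^{i\theta_0\sigma_3}\boldsymbol\Pi^{-1}+O(n^{-2/d}).$$
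The Airy circles of §5.2 contribute $O(\beta/n)$, and the lines outside the disks contribute $O(\rho e^{-cn})$. Since $\rho n^{-2/d}\asymp wn^{-1/d}$, a residue computation in (2.4) gives
$$\mathbf F_1=w\,\boldsymbol\Pi(z^0)e^{-i\theta_0\sigma_3}\mathbf Y_1e^{i\theta_0\sigma_3}\boldsymbol\Pi(z^0)^{-1}+O(wn^{-1/d}).\tag{5.2}$$
This proves Theorem 1.4(i) and Theorem 1.5.

For Theorem 1.4(ii) there is one more disk, at $b$, of radius comparable to $\rho$. In it we use the parabolic cylinder parametrix for $\vartheta^0$, conjugated by the constant phase $M(\vartheta-\vartheta^0)(b)$. The remaining perturbation of the phase is $O(n^{-1/6}|\zeta|)$ in the local coordinate at $b$. The same estimates show that this disk adds $O(\rho n^{-1/2})=O(wn^{-1/6})$ to (5.2). This proves (ii).

For Theorem 1.4(iii), replacing $z^0$ by $z$ changes $\theta_0$ and $\boldsymbol\Pi$ by $O(n^{-1/3})$. Let $\phi=M\kappa+\frac\pi4$ and $\varsigma=\arg(z-\lambda_0)\in(-\pi,0)$. Then
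$$\Pi_{11}(z)=\Pi_{22}(z)=\cos\tfrac\varsigma2,\qquad\Pi_{12}(z)=ie^{-2i\phi}\sin\tfrac\varsigma2,\qquad 2(\theta_0-\phi)=\Xi+O(n^{-1/3}).$$
By (5.2) and Lemma 1.3,
$$2i(\mathbf F_1)_{12}=we^{-2i\phi}\left[u\left(\cos^2\tfrac\varsigma2\,e^{-i\Xi}+\sin^2\tfrac\varsigma2\,e^{i\Xi}\right)-im\sin\varsigma\right]+O(wn^{-1/3}).$$
Now use $\cos\varsigma=(z-A)/R(z)$ and $\sin\varsigma=-B/R(z)$, and add the outer contribution $Be^{-2i\phi}$. This proves (iii). ∎

## Appendix A. The Model Problems

*Proof of Lemma 1.3.* In Problem 2, the product of the three jump matrices at $\zeta=0$ is
$$\begin{bmatrix}e^{-i\omega}\cos\omega&i\sin\omega\\ i\sin\omega&e^{i\omega}\cos\omega\end{bmatrix}.$$
This matrix is unitary, so the six jumps are compatible at the origin. Zhou's vanishing lemma [17] gives unique solvability for all real parameters, and continuous dependence on them gives the uniformity. After a linear change of $\zeta$ and a constant conjugation, Problem 3 is the problem solved for all real $y$ in [3, 13].

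Let $X$ be the coefficient of $\zeta$ in $\Theta$, and let $g=2i(\mathbf Y_1)_{12}$. The matrix $\boldsymbol\Psi=\mathbf Ye^{-i\Theta\sigma_3}$ has constant jumps. So its logarithmic derivatives in $X$, $T$ and $\zeta$ are polynomials in $\zeta$. The first two form the usual Lax pair, which gives the nonlinear Schrödinger equation for $\mathcal U$.

Expand the entries of $\mathbf Y\sigma_3\mathbf Y^{-1}$ at infinity, writing $r=\sum r_j\zeta^{-j}$ for the $(1,1)$ entry and $s=\sum s_j\zeta^{-j}$ for the $(1,2)$ entry. The $X$-equation gives $s_{j+1}=\frac i2(\partial_Xs_j+2gr_j)$. Also $r^2+|s|^2=1$ as a series in real $\zeta$. Hence $r_0=1$, $r_1=0$, and
$$s_1=ig,\quad s_2=-\tfrac12g_X,\quad s_3=-\tfrac i4\left(g_{XX}+2|g|^2g\right),\quad s_4=\tfrac18\left(g_{XXX}+6|g|^2g_X\right),$$
$$r_2=-\tfrac12|g|^2,\qquad r_3=\tfrac12\operatorname{Im}(g^*g_X).$$

The coefficient of $\zeta^{-1}$ in $\boldsymbol\Psi_\zeta\boldsymbol\Psi^{-1}$ must vanish. Its $(1,2)$ entry says that $\Theta's$ has no $\zeta^{-1}$ term, which gives the three ordinary differential equations. In Problem 3, where $X=-y$, its $(1,1)$ entry gives $-4r_3=p$, that is, $\operatorname{Im}(v^*v')=\frac12p$.

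In the cubic case of Problem 2, $\mathbf Y(-\zeta^*)^*$ is also a solution, so $u$ is real. Schwarz symmetry makes $2i\mathbf Y_1$ Hermitian and traceless. The coefficient of $\zeta^{-2}$ in $\boldsymbol\Psi_\zeta\boldsymbol\Psi^{-1}$ gives $m=8r_4+2yr_2$. Since $8r_4=2yu^2-u'^2-u^4$, the formula for $m$ follows. ∎

## Appendix B. Proofs of Some Elementary Results

*Proof of Proposition 1.6.* The origin falls under (d). Passing to a subsequence, we may suppose that $N$ is bounded, and that $N_*$ is bounded or tends to infinity. In $\mathcal C$ we use (2.2) and
$$\frac{3a^2-1}{\Lambda^2}=-d_1+\frac{2|a|}{\Lambda}d_2.\tag{B.1}$$
Outside $\mathcal C$ we use the following consequences of (1.2):
$$\vartheta'(-\nu)=\frac{2(1-\eta)(\eta-3\nu^2)}{\Lambda^2(\nu^2+\eta^2)},\qquad\vartheta''(-\nu)=\frac{4\nu\beta^2}{\Lambda^4(\nu^2+\eta^2)},\qquad\vartheta'''(-\nu)=-\frac{4\alpha}{\Lambda^4}.\tag{B.2}$$

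Suppose first that $N_*$ is bounded.

- If $\Lambda\ge10$, then $\varepsilon\ge c$ and so $\Lambda\ge cM$. Since $\chi=O(\Lambda^{-2})$ and $\tau=O(\Lambda^{-3})$, case (d) holds.
- If $\Lambda<10$, then $\varepsilon=O(M^{-1/4})$. By (2.2) and (B.1), or by (B.2), we have $\vartheta'=O(\varepsilon^3)$ and $\vartheta''=O(\varepsilon^2)$ at $-1/\sqrt3$. These two values equal $X/(Mw)$ and $2T/(Mw^2)$, so (c) holds.

Now let $N_*\to\infty$, so that $\delta/\varepsilon\to0$. If $\alpha>0$ and $\beta/\alpha\to1$, then Theorem 1.4(iii) applies with $n\asymp N_*$ and $|y|\asymp N^{2/3}$.

In the remaining cases, $\vartheta''$ has a zero $-\nu_*$ such that
$$|\alpha(\nu_*)|\asymp\varepsilon,\qquad1+\nu_*\asymp\Lambda,\qquad\vartheta'(-\nu_*)=O(\delta^2\varepsilon\Lambda^{-2}).$$
In $\mathcal C$, take the zero between the two closest zeros of $\vartheta'$, and use (2.2) and (B.1). Outside $\mathcal C$ we have $\beta/|\alpha|\to0$, and (B.2) gives such a zero within $O(\beta^2/(\Lambda|\alpha|))$ of $-\nu$.

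At this zero, $\tau=\tau_0(\nu_*)$ and $\chi-\chi_0(\nu_*)=\vartheta'(-\nu_*)$. So Theorem 1.4(i) or (ii) applies, with $n\asymp N_*$ and $|y|=Mw|\vartheta'(-\nu_*)|=O(N^{2/3})$. ∎

*Proof of Corollary 1.7.* The first formula is Theorem 1.4(i) at $\nu=0$. Here we use $u(y;\omega+\pi)=-u(y;\omega)$, which follows by conjugating Problem 2 with $\sigma_3$.

For the upper bound it suffices to consider the subsequences constructed above. Case (d) is excluded, and $\Lambda\asymp1$.

- In case (a), $|\psi_k|-B=O(\delta N^{-1/2})=O((M\delta\varepsilon)^{-1/2})$. This is $O(M^{-1/4})$ because $(\delta\varepsilon)^2\ge\delta^3\varepsilon\ge1/M$.
- In cases (b) and (c), $w=O(M^{-1/4})$. Also $B=O(w)$, except in Theorem 1.4(iii), where $B$ is the leading term. The bound follows.

For the lower bound, take points of $\mathcal C$ with $d_1=d_2$ and with $N$ equal to a large constant. Then $\delta\asymp M^{-1/4}$, and (2.2) gives $\mathcal A_a/\mathcal A_b\to\sqrt2$. By Theorem 1.2(i),
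$$|\psi_k|\ge\mathcal A_a-\mathcal A_b-C\delta N^{-3/2}\ge cM^{-1/4}.\qquad∎$$

## References

1. D. Bilman and R. Buckingham, "Large-order asymptotics for multiple-pole solitons of the focusing nonlinear Schrödinger equation," *J. Nonlinear Sci.* **29**, 2185–2229, 2019.
2. D. Bilman, R. Buckingham, and D.-S. Wang, "Far-field asymptotics for multiple-pole solitons in the large-order limit," arXiv:1911.04327.
3. D. Bilman, L. Ling, and P. D. Miller, "Extreme superposition: rogue waves of infinite order and the Painlevé-III hierarchy," *Duke Math. J.* **169**, 671–760, 2020.
4. D. Bilman and P. D. Miller, "Extreme superposition: high-order fundamental rogue waves in the far-field regime," *Mem. Amer. Math. Soc.*; arXiv:2103.00337. Section numbers refer to the version of March 2021.
5. D. Bilman and P. D. Miller, "General rogue waves of infinite order: exact properties, asymptotic behavior, and effective numerical computation," arXiv:2408.05390.
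6. G. David, "Opérateurs intégraux singuliers sur certaines courbes du plan complexe," *Ann. Sci. École Norm. Sup.* **17**, 157–189, 1984.
7. P. Deift and X. Zhou, "A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation," *Ann. of Math.* **137**, 295–368, 1993.
8. R. Haberman and R. Sun, "Nonlinear cusped caustics for dispersive waves," *Stud. Appl. Math.* **72**, 1–37, 1985.
9. A. R. Its and A. A. Kapaev, "The method of isomonodromy deformations and connection formulas for the second Painlevé transcendent," *Math. USSR-Izv.* **31**, 193–207, 1988.
10. A. V. Kitaev, "Caustics in 1+1 integrable systems," *J. Math. Phys.* **35**, 2934–2954, 1994.
11. J. Lenells, "Matrix Riemann-Hilbert problems with jumps across Carleson contours," *Monatsh. Math.* **186**, 111–152, 2018.
12. L. Ling and X. Zhang, "Large order breathers of the nonlinear Schrödinger equation," arXiv:2205.14359.
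13. P. D. Miller, "On the increasing tritronquée solutions of the Painlevé-II equation," *SIGMA* **14**, 125, 2018.
14. B. I. Suleimanov, "The second Painlevé equation at a problem about nonlinear effects near caustics," *J. Math. Sci.* **73**, 482–493, 1995.
15. B. I. Suleimanov, "The isomonodromic Stokes phenomenon and nonlinear effects near a cuspidal caustic," *Dokl. Math.* **46**, 220–224, 1993.
16. H. Zhang, X. Geng, and K. Wang, "Tritronquée Painlevé II asymptotics for the focusing nonlinear Schrödinger equation with nonzero boundary conditions," arXiv:2606.29156.
17. X. Zhou, "The Riemann-Hilbert problem and inverse scattering," *SIAM J. Math. Anal.* **20**, 966–986, 1989.
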